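\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qB}{q_B}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Complete bipartite cores and a sequence of sharp gaps for $B$-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_B(G)$ be the least number of colors in a proper edge-coloring of $G$ that repeats no color on a $4$-cycle. Hu, Kong, and Wang showed that, for maximum degree at most $\Delta$, this parameter takes no value strictly between $\Delta^2-\Delta$ and $\Delta^2$. We show that for simple graphs this is the first of $\Theta(\sqrt\Delta)$ long gaps, and that all of them have the same cause. If $1\le k\le\Delta/50$ and the largest complete bipartite subgraph of $G$ has $2\Delta-k$ vertices, then
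\[
  \Delta^2-k\Delta\le q_B(G)\le\Delta^2-k\Delta+\binom k2 .
\]
If no edge lies in more than $0.9\Delta$ triangles, we determine the maximum exactly. It equals $\Delta^2-k\Delta+\lceil k(k-1)/3\rceil$, except that it is larger by one when $k=6$. Consequently, for triangle-free graphs and $\Delta\ge10^4$, we find $\sqrt{3\Delta}+O(1)$ gaps with their exact endpoints, and we show that every other gap has length less than $3\sqrt\Delta$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An edge-coloring of a graph $G$ is called a \emph{$B$-coloring} if it is proper and the four edges of each $4$-cycle have different colors. We write $\qB(G)$ for the least number of colors that such a coloring can use. Gy\'arf\'as and S\'ark\"ozy \cite{GS} introduced this relaxation of strong edge-coloring in their work on the Brown--Erd\H{o}s--S\'os $(7,4)$ problem. The rainbow condition on $4$-cycles goes back at least to Burr, Erd\H{o}s, Graham, and S\'os \cite{BEGS}.

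Two edges \emph{conflict} if they share a vertex or are opposite on a $4$-cycle, and a set of edges is \emph{compatible} if no two of its members conflict. A $B$-coloring is then a partition of $E(G)$ into compatible sets. When $\Delta(G)\le\Delta$, a greedy coloring uses at most $\Delta^2$ colors. The edges of $K_{a,b}$ pairwise conflict, so $\qB(K_{a,b})=ab$ and the greedy bound is attained.

Much smaller bounds are known for planar graphs \cite{GMRS,MRS,HKX} and for graphs that exclude a fixed bipartite graph \cite{LYS}. For general graphs, a theorem of Lin and Lin \cite{LL} on semistrong colorings gives $\qB(G)\le\Delta^2-1$ when $\Delta\ge3$ and no component is $K_{\Delta,\Delta}$. Hu, Kong, and Wang \cite{HKW} lowered this to the sharp value $\Delta^2-\Delta$, also for loopless multigraphs. They further proved that values close to the maximum force large complete bipartite subgraphs. Both results concern graphs with $\qB(G)>\Delta^2-\Delta$.

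We study the whole range from $\Delta^2$ down to a fixed fraction of $\Delta^2$. Following \cite{HKW}, we call a complete bipartite subgraph a \emph{core}; it need not be induced, and both of its parts are nonempty. Let $\beta(G)$ be the largest number of vertices in a core of $G$. If $\Delta(G)\le\Delta$, then the parts of a core have sizes $\Delta-a$ and $\Delta-b$ with $a,b\ge0$. Since $(\Delta-a)(\Delta-b)\ge\Delta^2-(a+b)\Delta$, we have
\begin{equation}\label{eq:lower}
  \beta(G)\ge2\Delta-k
  \quad\Longrightarrow\quad
  \qB(G)\ge\Delta^2-k\Delta .
\end{equation}
Our first theorem shows that this obstruction determines $\qB(G)$ up to an error that does not depend on $\Delta$.

\begin{theorem}\label{thm:general}
Let $k\ge1$ and $\Delta\ge50k$ be integers. If $G$ is a simple graph with $\Delta(G)\le\Delta$ and $\beta(G)\le2\Delta-k$, then
\[
  \qB(G)\le\Delta^2-k\Delta+\binom k2 .
\]
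The bound is attained for $k\in\{1,2,3\}$.
\end{theorem}

For $k=1$ we recover the bound of \cite{HKW} for simple graphs with $\Delta\ge50$. The error term can be found exactly for every $k$ unless some edge lies in almost $\Delta$ triangles. Put
\[
  g(k)=\Bigl\lceil\frac{k(k-1)}3\Bigr\rceil\quad\text{for }k\ne6,
  \qquad g(6)=11 .
\]

\begin{theorem}\label{thm:exact}
Let $k\ge1$ and $\Delta\ge50k$ be integers. Let $G$ be a simple graph with $\Delta(G)\le\Delta$ and $\beta(G)\le2\Delta-k$, in which every edge lies in at most $0.9\Delta$ triangles. Then
\[
  \qB(G)\le\Delta^2-k\Delta+g(k).
\]
Equality holds for the graph obtained from $K_{\Delta,\Delta}$ by deleting a matching of size $k$.
\end{theorem}

The exception at $k=6$ arises because there is no Mendelsohn triple system of order $6$. Both theorems fail at $k=\Delta/2$, so the range of $k$ is best possible up to the constant $50$; see Remark~\ref{rem:range}.

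Let $\calS_\Delta$ be the set of values of $\qB$ on triangle-free simple graphs of maximum degree at most $\Delta$. A \emph{gap} of $\calS_\Delta$ is a maximal set of consecutive integers in $[0,\Delta^2]\setminus\calS_\Delta$. Theorem~\ref{thm:exact} leads to a complete list of the long gaps.

\begin{theorem}[Sequence of gaps]\label{thm:gaps}
Let $\Delta\ge10^4$. For every $k\ge1$ with $g(k)\le\Delta-2$, the set
\[
  I_k=\bigl\{N\in\mathbb Z:\ \Delta^2-k\Delta+g(k)<N<\Delta^2-(k-1)\Delta\bigr\}
\]
is a gap of $\calS_\Delta$. Every other gap has fewer than $3\sqrt\Delta$ elements. The same statements hold for bipartite graphs.
\end{theorem}

There are $\sqrt{3\Delta}+O(1)$ such indices $k$. For arbitrary simple graphs, Theorem~\ref{thm:general} gives at least $\sqrt{2\Delta}-O(1)$ gaps and locates the first three exactly (Corollary~\ref{cor:all}). In contrast, the gap of \cite{HKW} is the only one for multigraphs (Remark~\ref{rem:multi}).

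Two limitations should be stated. For graphs with edges in nearly $\Delta$ triangles, we do not determine the coefficient of $k^2$, which lies between $1/3$ and $1/2$. Our results also leave open the question from \cite{BEGS,GS} of whether a graph with $n$ vertices and $\Omega(n^2)$ edges can have a $B$-coloring with $O(n)$ colors.

The proof does not use a minimal counterexample. Edges with few conflicts are postponed and colored greedily. A codegree dichotomy splits the other edges among vertex-disjoint bipartite blocks, each with sides of size at most $1.07\Delta$. Inside a block, K\H{o}nig's theorem turns the bound on $\beta(G)$ into a matching of nonedges, and this matching lets us group edges into compatible pairs and triples. Haxell's theorem on the strong chromatic number \cite{Haxell} then combines the blocks without any additional color. The strategy of isolating dense pieces and pairing nonadjacent vertices inside them comes from work of Reed \cite{Reed} and of Molloy and Reed \cite{MR} on vertex coloring.

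All graphs are finite, and they are simple except in Remark~\ref{rem:multi}. For disjoint vertex sets $A$ and $B$, we write $E(A,B)$ for the set of edges between them. Whether two edges conflict depends only on the subgraph induced by their endpoints. Compatible sets are allowed to be empty.

\section{Complete bipartite graphs minus a matching}\label{sec:model}

For $1\le r\le n$, let $F_{n,r}$ be the graph obtained from $K_{n,n}$ by deleting $r$ disjoint edges $x_1y_1,\ldots,x_ry_r$. Its parts are $U\cup\{x_1,\ldots,x_r\}$ and $V\cup\{y_1,\ldots,y_r\}$, where $|U|=|V|=n-r$. A core contains at most one vertex of each deleted edge, so $\beta(F_{n,r})\le2n-r$.

Let $K_r^*$ be the complete symmetric digraph on $\{1,\ldots,r\}$. We identify its arc $(i,j)$ with the edge $x_iy_j$. The following lemma is classical design theory. We include the construction, which is of Bose type (see \cite{LR}), because we need all residues of $r$ modulo $3$.

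\begin{lemma}\label{lem:design}
The arcs of $K_r^*$ can be partitioned into $g(r)$ directed cycles of length $2$ or $3$. Moreover, $K_6^*$ has at most eight arc-disjoint directed triangles.
\end{lemma}

\begin{proof}
The cases $r\le2$ are trivial. Write $r=3m+w$ with $m\ge1$ and $w\in\{0,1,2\}$, and suppose first that $m\ne2$. Then there is a Latin square $\circ$ on $\{1,\ldots,m\}$ with $a\circ a=a$ for all $a$. Take as vertices the pairs $(a,i)$ with $1\le a\le m$ and $i\in\mathbb Z_3$, together with $w$ extra vertices. The triangles
\[
  (a,i)\to(b,i)\to(a\circ b,i+1)\to(a,i)
  \qquad(a\ne b,\ i\in\mathbb Z_3)
\]
use each arc between pairs with different first coordinates exactly once.

For each $a$, consider $\{a\}\times\mathbb Z_3$ together with the extra vertices. If $w=0$, take the two directed triangles on this set. If $w=1$, take the consistently oriented faces of a tetrahedron. If $w=2$, take those of a triangular bipyramid whose apexes are the extra vertices. This covers every arc, except for one $2$-cycle when $w=2$. The number of cycles is therefore $\lceil r(r-1)/3\rceil$.

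It remains to treat $r\in\{6,7,8\}$. For $r=6$, use the eight oriented faces of an octahedron and three $2$-cycles. For $r=7$, orient each line of the Fano plane in both ways. For $r=8$, work on $\mathbb Z_6\cup\{\infty_1,\infty_2\}$ and take the $2$-cycle on $\{\infty_1,\infty_2\}$ together with
\[
  (z,z+1,z+3),\qquad(\infty_1,z,z+4),\qquad(\infty_2,z,z+5)
  \qquad(z\in\mathbb Z_6).
\]
These partitions have $11$, $14$, and $19$ cycles, as required.

Mendelsohn \cite{Men} proved that the arcs of $K_6^*$ cannot be partitioned into directed triangles. Nine arc-disjoint triangles would leave three arcs with equal in-degree and out-degree at every vertex, and these would form a tenth triangle. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:model}
For $1\le r\le n$, we have $\qB(F_{n,r})=n^2-rn+g(r)$. Moreover, the edges outside $E(U,V)$ can be partitioned into $r(n-r)+g(r)$ compatible sets of size at most $3$.
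\end{lemma}

\begin{proof}
Write every edge with its endpoint in $U\cup\{x_1,\ldots,x_r\}$ first. Two distinct edges $ab$ and $a'b'$ are compatible exactly when $ab'$ or $a'b$ is one of the deleted edges.

For each $i$, pair the $n-r$ edges from $x_i$ to $V$ with the $n-r$ edges from $U$ to $y_i$. These pairs are compatible. Each directed cycle of length $2$ or $3$ in $K_r^*$ is also compatible, so Lemma~\ref{lem:design} gives the asserted partition. Using a separate color on each edge of $E(U,V)$ brings the total to
\[
  (n-r)^2+r(n-r)+g(r)=n^2-rn+g(r).
\]

For the lower bound, let $S$ be a color class. For $ab,a'b'\in S$, draw an arrow from $ab$ to $a'b'$ if $b=y_i$ and $a'=x_i$ for some $i$. Any two members of $S$ are joined by an arrow. As $S$ is a matching, each member has at most one outgoing and at most one incoming arrow. Hence $|S|\le3$, and if $|S|=3$, then $S$ is a directed triangle of $K_r^*$. An edge of $E(U,V)$ meets no arrow and is therefore alone in its class.

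There are $2r(n-r)+r(r-1)$ edges outside $E(U,V)$. Thus a $B$-coloring with $\tau$ classes of size $3$ uses at least
\begin{equation}\label{eq:count}
  n^2-rn+\Bigl\lceil\frac{r(r-1)-\tau}2\Bigr\rceil
\end{equation}
colors. We always have $\tau\le r(r-1)/3$, and $\tau\le8$ when $r=6$. In either case the last term is at least $g(r)$.
\end{proof}

\begin{remark}\label{rem:three}
For $k\in\{1,2\}$ we have $g(k)=\binom k2$, so $F_{\Delta,k}$ attains the bound in Theorem~\ref{thm:general}. For $k=3$ and $\Delta\ge150$, let $G$ be obtained from $F_{\Delta,3}$ by adding $x_1x_2$ and $y_2y_3$. Then $\Delta(G)=\Delta$.

Vertices in different parts of $F_{\Delta,3}$ have at most two common neighbors in $G$. A core with at least $2\Delta-2$ vertices has both parts of size at least $\Delta-2$, so it would be a core of $F_{\Delta,3}$. Hence $\beta(G)\le2\Delta-3$.

The $4$-cycle $x_1y_2y_3x_2x_1$ prevents one of the two directed triangles of $K_3^*$ from being monochromatic. Applying \eqref{eq:count} with $\tau\le1$ gives $\qB(G)\ge\Delta^2-3\Delta+3$. So Theorem~\ref{thm:general} is sharp for $k=3$, and Theorem~\ref{thm:exact} needs some hypothesis on triangles.
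\end{remark}

\begin{remark}\label{rem:range}
Replace each vertex of a $5$-cycle by $m$ independent vertices. The resulting triangle-free graph has $\Delta=2m$ and $\beta=3m=2\Delta-m$. Its edges form five copies of $K_{m,m}$, and edges in the same copy or in consecutive copies conflict. Every compatible set therefore has size at most $2$, and
\[
  \qB\ge\frac{5m^2}2>\Delta^2-m\Delta+\binom m2 .
\]
\end{remark}

\section{Proofs of the upper bounds}\label{sec:upper}

In this section, $k\ge1$ and $\Delta\ge50k$ are integers, and $G$ satisfies $\Delta(G)\le\Delta$ and $\beta(G)\le2\Delta-k$. Put $\eps=1/50$, so that
\begin{equation}\label{eq:eps}
  \Delta^2-k\Delta\ge(1-\eps)\Delta^2 .
\end{equation}
Adding isolated vertices changes neither $\qB(G)$ nor $\beta(G)$, and we do so whenever convenient.

\subsection{Heavy edges and blocks}

For an edge $uv$, let $\calE(uv)$ be the set of edges that can be written as $ab$ with $a\in N(v)$ and $b\in N(u)$. This set consists of $uv$ and all edges that conflict with it. Call $uv$ \emph{heavy} if $|\calE(uv)|>(1-\eps)\Delta^2$. Let $W$ be the set of endpoints of heavy edges.

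For vertices $x$ and $y$, not necessarily distinct, put $c(x,y)=|N(x)\cap N(y)|$. Since $c(x,y)+c(y,z)\le d(y)+c(x,z)$, we have the triangle inequality
\begin{equation}\label{eq:triangle}
  \Delta-c(x,z)\le\bigl(\Delta-c(x,y)\bigr)+\bigl(\Delta-c(y,z)\bigr).
\end{equation}
The sum $\sum_{a\in N(v)}c(u,a)$ counts each member of $\calE(uv)$ at least once, and it has at most $\Delta$ terms, each at most $d(u)$. Consequently, if $uv$ is heavy, then $d(u)>(1-\eps)\Delta$ and
\begin{equation}\label{eq:heavy}
  \sum_{a\in N(v)}\bigl(\Delta-c(u,a)\bigr)<\eps\Delta^2 .
\end{equation}
The same holds with $u$ and $v$ interchanged.

\begin{lemma}\label{lem:dichotomy}
Let $uv$ and $u'v'$ be heavy edges, not necessarily distinct. Then $c(u,u')$ and $c(v,v')$ are either both less than $3\eps\Delta$ or both greater than $(1-3\eps)\Delta$.
\end{lemma}

\begin{proof}
Put $s=c(u,u')/\Delta$ and $t=c(v,v')/\Delta$. By \eqref{eq:triangle}, every vertex $a$ satisfies
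\[
  \Delta-c(u,u')\le\bigl(\Delta-c(u,a)\bigr)+\bigl(\Delta-c(u',a)\bigr).
\]
Sum this over $a\in N(v)\cap N(v')$ and apply \eqref{eq:heavy} to both edges. We obtain $t(1-s)<2\eps$, and symmetrically $s(1-t)<2\eps$.

If $s$ and $t$ are not both less than $3\eps$, we may assume that $s\ge3\eps$. Using the two inequalities alternately gives
\[
  t>\frac13,\qquad
  1-s<6\eps,\qquad
  1-t<\frac{2\eps}{1-6\eps}<3\eps,\qquad
  1-s<\frac{2\eps}{1-3\eps}<3\eps . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:blocks}
The set $W$ can be partitioned into classes, and the classes can be grouped into disjoint pairs $(A,B)$, called \emph{blocks}, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every heavy edge belongs to $E(A,B)$ for some block $(A,B)$.
\item Any two vertices of the same class have more than $0.94\Delta$ common neighbors.
\item Every class has at most $1.07\Delta$ vertices.
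\item In a block $(A,B)$, each vertex of $A$ has at most $0.03\Delta$ neighbors in $W\setminus B$, and each vertex of $B$ has at most $0.03\Delta$ neighbors in $W\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,u'\in W$, write $u\equiv u'$ if $c(u,u')>(1-3\eps)\Delta=0.94\Delta$. By Lemma~\ref{lem:dichotomy}, this is equivalent to $c(u,u')\ge3\eps\Delta$. The relation is symmetric, and it is reflexive because $d(u)>(1-\eps)\Delta$. If $u\equiv u'\equiv u''$, then \eqref{eq:triangle} gives $c(u,u'')>(1-6\eps)\Delta\ge3\eps\Delta$. Hence $\equiv$ is an equivalence relation, and its classes satisfy (ii).

For heavy edges $uv$ and $u'v'$, Lemma~\ref{lem:dichotomy} shows that $u\equiv u'$ if and only if $v\equiv v'$. Thus all heavy edges starting in a class $A$ end in a single class $B$, and all those starting in $B$ end in $A$. Suppose that $A=B$, and take a heavy edge $uv$ inside $A$. Then $|N(u)\cup N(v)|<1.06\Delta$. Every member of $\calE(uv)$ lies inside this set, so $|\calE(uv)|<0.53\Delta^2$, a contradiction. This proves (i).

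Fix $u\in A$. Every vertex of $A$ has more than $0.94\Delta$ neighbors in $N(u)$, and the degrees of the vertices of $N(u)$ sum to at most $\Delta^2$. Therefore $|A|<\Delta/0.94<1.07\Delta$, which is (iii).

Finally, let $a\in A$, and choose a heavy edge $ab$, so that $b\in B$. Each $z\in N(a)\cap(W\setminus B)$ has $\Delta-c(b,z)>0.94\Delta$. By \eqref{eq:heavy}, there are fewer than $\eps\Delta/0.94<0.03\Delta$ such vertices. The other half of (iv) is symmetric.
\end{proof}

\subsection{Coloring one block}

Call a pair $(A,B)$ of disjoint vertex sets \emph{admissible} if
\[
  \Delta\le|A|,|B|\le1.07\Delta
\]
and both $G[A]$ and $G[B]$ have maximum degree at most $0.03\Delta$. By Lemma~\ref{lem:blocks}, each block becomes admissible after we add isolated vertices to its sides.

The \emph{nonedge graph} of $(A,B)$ is the bipartite graph that joins $a\in A$ to $b\in B$ when $ab\notin E(G)$. We first show how a matching in this graph saves colors.

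\begin{lemma}\label{lem:matching}
Let $(A,B)$ be admissible with $|A|=|B|=n$. Let $x_1y_1,\ldots,x_ry_r$ be a matching in its nonedge graph, where $x_i\in A$ and $1\le r\le\Delta/2$. Put
\[
  U=A\setminus\{x_1,\ldots,x_r\},\qquad V=B\setminus\{y_1,\ldots,y_r\}.
\]
Then $E(A,B)\setminus E(U,V)$ can be partitioned into $r(n-r)+\binom r2$ compatible sets of size at most $2$. If $A$ and $B$ are independent, it can be partitioned into $r(n-r)+g(r)$ compatible sets of size at most $3$.
\end{lemma}

\begin{proof}
If $A$ and $B$ are independent, then $G[A\cup B]$ is a subgraph of $F_{n,r}$, and the second assertion follows from Lemma~\ref{lem:model}.

For the first assertion, put $A_i=A\setminus\{x_1,\ldots,x_i\}$ and $B_i=B\setminus\{y_1,\ldots,y_i\}$. Both sets have size $n-i\ge\Delta/2$, whereas $|N(x_i)\cap A_i|$ and $|N(y_i)\cap B_i|$ are at most $0.03\Delta$. Hence there is a bijection $\sigma_i\colon B_i\to A_i$ that maps $N(y_i)\cap B_i$ into $A_i\setminus N(x_i)$.

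For $b\in B_i$, form the set of those of $x_ib$ and $\sigma_i(b)y_i$ that are edges of $G$. Suppose that both are edges. They have no common endpoint. A $4$-cycle on which they are opposite would contain either $x_iy_i$, or both $x_i\sigma_i(b)$ and $by_i$. The first is a nonedge, and the second is excluded by the choice of $\sigma_i$. So the set is compatible.

Every edge of $E(A,B)\setminus E(U,V)$ lies in exactly one of these sets, and their number is $\sum_{i=1}^r(n-i)=r(n-r)+\binom r2$.
\end{proof}

The sides of a block may have more than $\Delta$ vertices. The next lemma shows that the surplus vertices cost no additional colors.

\begin{lemma}\label{lem:oneblock}
Let $(A,B)$ be admissible. Then $E(A,B)$ can be partitioned into at most $\Delta^2-k\Delta+\binom k2$ compatible sets of size at most $3$. If $A$ and $B$ are independent, then $\binom k2$ may be replaced by $g(k)$.
\end{lemma}

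\begin{proof}
Let $M$ be a maximum matching in the nonedge graph, and put $\nu=|M|$.

\smallskip
\noindent\emph{Case 1: $\nu\ge\Delta/4$.}
\smallskip

Add isolated vertices to the smaller side so that both sides have the same size $n\le1.07\Delta$. Apply the first part of Lemma~\ref{lem:matching} with $r=\lceil\Delta/4\rceil$, and make each edge of $E(U,V)$ a set by itself. Since $(r-1)/2\le\Delta/8$, the number of sets is at most
\[
  n^2-r\Bigl(n-\frac{r-1}2\Bigr)
  \le n^2-\frac\Delta4\Bigl(n-\frac\Delta8\Bigr)
  <0.91\Delta^2 .
\]
By \eqref{eq:eps}, both assertions follow.

\smallskip
\noindent\emph{Case 2: $\nu<\Delta/4$.}
\smallskip

Write $|A|=\Delta+j$ and $|B|=\Delta+j'$, where $0\le j,j'\le0.07\Delta$. By K\H{o}nig's theorem, the nonedge graph has a vertex cover of size $\nu$. The remaining vertices meet both $A$ and $B$, so they span a core of $G$. Hence $|A|+|B|-\nu\le2\Delta-k$, that is,
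\begin{equation}\label{eq:nu}
  \nu\ge k+j+j' .
\end{equation}

Call a vertex of $A\cup B$ \emph{free} if $M$ does not cover it. Each side has more than $0.75\Delta$ free vertices. We claim that one can choose $j$ nonfree vertices of $A$, called \emph{centers}, and assign to each of them two free nonneighbors in $B$, called its \emph{leaves}, so that all the leaves are distinct.

Suppose that fewer than $j$ centers have been chosen. A free vertex of $B$ has at least $|A|-\Delta=j$ nonneighbors in $A$, and none of them is free because $M$ is maximum. So it has a nonfree nonneighbor that is not yet a center. More than $0.75\Delta-2j>\nu$ free vertices of $B$ are not yet leaves, while $A$ has only $\nu$ nonfree vertices. Two of these free vertices therefore share such a nonneighbor, which becomes the next center. This proves the claim. In the same way, choose $j'$ centers in $B$, each with two leaves in $A$.

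Delete the centers from $A$ and $B$ to obtain sets $A'$ and $B'$ of size $\Delta$. By \eqref{eq:nu}, at least $k$ pairs of $M$ survive. Apply Lemma~\ref{lem:matching} to $(A',B')$ and $k$ of these pairs. The resulting sets $U$ and $V$ contain all free vertices. For each $(u,v)\in U\times V$, add a set $C_{uv}$, equal to $\{uv\}$ if $uv$ is an edge and empty otherwise. We now have a partition of $E(A',B')$ into
\[
  (\Delta-k)^2+k(\Delta-k)+\binom k2=\Delta^2-k\Delta+\binom k2
\]
compatible sets. If $A$ and $B$ are independent, we have such a partition with $g(k)$ in place of $\binom k2$.

It remains to place the edges of $E(A,B)$ incident with a center. Assign each such edge to one center on it. For a center $x\in A$, \emph{reserve} all sets $C_{uv}$ such that $v$ is a leaf of $x$ and $u$ is a free vertex of $A$ that is neither a leaf nor a neighbor of $x$. The number of these sets is at least
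\[
  2\,(0.75\Delta-2j'-0.03\Delta)\ge1.16\Delta .
\]
Put the at most $\Delta$ edges assigned to $x$ into distinct sets reserved for $x$. The vertex $x$ is distinct from and nonadjacent to both $u$ and $v$, so no edge at $x$ conflicts with $uv$. Treat the centers in $B$ symmetrically.

If $C_{uv}$ is reserved, then exactly one of $u$ and $v$ is a leaf, and this leaf determines the center. Hence no set is reserved twice. All sets remain compatible and have size at most $3$.
\end{proof}

\subsection{Completion of the proofs}

We use the following result on the strong chromatic number.

\begin{theorem}[Haxell \cite{Haxell}]\label{thm:haxell}
Let $H$ be a graph of maximum degree at most $D$, and let $q\ge3D$ be a positive integer. For every partition of $V(H)$ into parts of size at most $q$, there is a proper vertex-coloring of $H$ with $q$ colors in which the vertices of each part receive distinct colors.
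\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:exact}]
The sharpness assertions follow from Lemma~\ref{lem:model} and Remark~\ref{rem:three}. Let $q$ be the claimed upper bound. By \eqref{eq:eps}, we have $q\ge(1-\eps)\Delta^2$.

Take the blocks given by Lemma~\ref{lem:blocks}. Under the hypothesis of Theorem~\ref{thm:exact}, both sides of every block are independent, since by Lemma~\ref{lem:blocks}(ii) an edge inside a side would lie in more than $0.94\Delta$ triangles. In either setting, Lemma~\ref{lem:oneblock} partitions the heavy edges of each block into at most $q$ compatible sets of size at most $3$.

Let $H$ be the graph whose vertices are all these sets, two sets being adjacent if they come from different blocks and contain conflicting edges. Consider a heavy edge $ab$ of a block $(A,B)$. A heavy edge of another block has both endpoints in $W\setminus(A\cup B)$. If it conflicts with $ab$, then one endpoint is adjacent to $a$ and the other to $b$. By Lemma~\ref{lem:blocks}(iv), there are at most $(0.03\Delta)^2$ such edges. Thus
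\[
  3\Delta(H)\le9\,(0.03\Delta)^2<q .
\]

Apply Theorem~\ref{thm:haxell} to $H$, with one part for each block, and give each heavy edge the color of its set. Conflicting heavy edges in the same block lie in different sets of one part. Conflicting heavy edges in different blocks lie in adjacent sets. In both cases their colors differ.

An edge $e$ that is not heavy conflicts with $|\calE(e)|-1\le q-1$ edges. We can therefore color the remaining edges greedily from the same $q$ colors.
\end{proof}

\section{The sequence of gaps}\label{sec:gaps}

We begin with arbitrary simple graphs.

\begin{corollary}\label{cor:all}
Let $k\ge1$ and $\Delta\ge50k$. No simple graph $G$ with $\Delta(G)\le\Delta$ satisfies
\[
  \Delta^2-k\Delta+\binom k2<\qB(G)<\Delta^2-(k-1)\Delta .
\]
In particular, for $\Delta\ge150$, the five largest values of $\qB$ on such graphs are
\[
  \Delta^2,\qquad\Delta^2-\Delta,\qquad\Delta^2-2\Delta+1,\qquad\Delta^2-2\Delta,\qquad\Delta^2-3\Delta+3 .
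\]
\end{corollary}

\begin{proof}
If $\beta(G)\le2\Delta-k$, apply Theorem~\ref{thm:general}. Otherwise apply \eqref{eq:lower} with $k-1$ in place of $k$. The five values are attained by $K_{\Delta,\Delta}$, $K_{\Delta-1,\Delta}$, $K_{\Delta-1,\Delta-1}$, $K_{\Delta-2,\Delta}$, and the graph of Remark~\ref{rem:three}.
\end{proof}

To rule out further long gaps, we need attainable values that are closely spaced.

\begin{lemma}\label{lem:steps}
Let $1\le k<\Delta$, and let $N$ be an integer with $\Delta^2-k\Delta\le N\le\Delta^2-k\Delta+g(k)$. Then some subgraph $G$ of $K_{\Delta,\Delta}$ satisfies $N-k<\qB(G)\le N$.
\end{lemma}

\begin{proof}
For $0\le i\le k$, put $G_i=F_{\Delta,k}-\{x_1,\ldots,x_i\}$. Lemma~\ref{lem:model} gives $\qB(G_0)=\Delta^2-k\Delta+g(k)$. Since $G_k=K_{\Delta-k,\Delta}$, we have $\qB(G_k)=\Delta^2-k\Delta$. It suffices to prove that $\qB(G_{i-1})\le\qB(G_i)+k-1$ for $1\le i\le k$.

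In $G_i$, each of the $\Delta-k$ edges from $U$ to $y_i$ conflicts with every other edge. In an optimal coloring of $G_i$, each of them thus has a color that appears nowhere else. None of them conflicts with an edge at $x_i$ in $G_{i-1}$. Give their colors to $\Delta-k$ of the $\Delta-1$ edges at $x_i$, and give new colors to the other $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Suppose that $g(k)\le\Delta-2$, which is exactly the condition for $I_k$ to be nonempty. Then $k\le\sqrt{3\Delta}+1\le\Delta/50$. For a triangle-free graph $G$ with $\Delta(G)\le\Delta$, either Theorem~\ref{thm:exact} or \eqref{eq:lower} shows that $\qB(G)\notin I_k$. The integers just below and just above $I_k$ are attained by the bipartite graphs $F_{\Delta,k}$ and $K_{\Delta-k+1,\Delta}$. Hence $I_k$ is a gap.

Now let $N$ be an integer with $1\le N<\Delta^2$ that lies in no $I_k$. It is enough to find a subgraph $G$ of $K_{\Delta,\Delta}$ with
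\[
  N-3\sqrt\Delta<\qB(G)\le N .
\]
Choose $k$ so that $\Delta^2-k\Delta\le N<\Delta^2-(k-1)\Delta$. Since $N\notin I_k$, we have $N\le\Delta^2-k\Delta+g(k)$. If $k\le3\sqrt\Delta$, then Lemma~\ref{lem:steps} provides $G$.

Otherwise, since $\Delta\ge10^4$,
\[
  N<\Delta^2-(3\sqrt\Delta-1)\Delta\le\bigl(\Delta-\sqrt{2\Delta}-2\bigr)^2 .
\]
Put $s=\lceil\sqrt N\,\rceil$ and $t=\lceil\sqrt{s^2-N}\,\rceil$. Then $s\le\Delta-\sqrt{2\Delta}-1$ and $s^2-N\le2s-2$. It follows that $t\le s$, that $t\le\sqrt{2\Delta}+1$, and that $s+t\le\Delta$. Moreover,
\[
  0\le N-(s^2-t^2)\le\max\{0,2t-2\}<3\sqrt\Delta .
\]
Thus $G=K_{s-t,s+t}$ has the required property, where $G$ is edgeless if $s=t$.
\end{proof}

\begin{remark}\label{rem:multi}
Parallel edges fill every gap except the first. For $1\le t\le\Delta-1$, start with $K_{t,t}$ and add parallel copies of the edges of a perfect matching, one edge at a time, until all degrees equal $\Delta$. At each stage all edges pairwise conflict, so every value from $t^2$ to $t\Delta$ occurs. Since $(t+1)^2\le t\Delta+1$ for $1\le t\le\Delta-2$, these intervals cover $\{1,\ldots,\Delta^2-\Delta\}$. Together with the gap theorem of \cite{HKW}, this shows that for $\Delta\ge3$ the values of $\qB$ on loopless multigraphs of maximum degree at most $\Delta$ are exactly $0,1,\ldots,\Delta^2-\Delta$ and $\Delta^2$.
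\end{remark}

\section{Concluding remarks and open problems}\label{sec:conclusion}

For $\Delta\ge50k$, let $h(k,\Delta)$ be the maximum of $\qB(G)-(\Delta^2-k\Delta)$ over all simple graphs $G$ with $\Delta(G)\le\Delta$ and $\beta(G)\le2\Delta-k$. We have shown that
\[
  g(k)\le h(k,\Delta)\le\binom k2 ,
\]
and that $h(3,\Delta)=3>g(3)$. By the proof of Theorem~\ref{thm:exact}, a value above $g(k)$ requires edges inside the sides of a block. Such edges can destroy compatible triples, as in Remark~\ref{rem:three}. They also use up degree, and so they force additional nonedges between the sides.

\begin{problem}
Is $h(k,\Delta)=g(k)$ for all sufficiently large $k$ and all $\Delta\ge50k$?
\end{problem}

The example in Remark~\ref{rem:range} is not bipartite, and we do not know how far Theorem~\ref{thm:exact} extends for bipartite graphs. Writing $t=\Delta-k$, its bound is $(\Delta^2+\Delta t+t^2)/3+O(\Delta)$.

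\begin{problem}
For $1\le t\le\Delta$, does every bipartite simple graph $G$ with $\Delta(G)\le\Delta$ and $\beta(G)\le\Delta+t$ satisfy
\[
  \qB(G)\le\frac{\Delta^2+\Delta t+t^2}{3}+O(\Delta)\,?
\]
\end{problem}

\begin{thebibliography}{99}

\bibitem{BEGS}
S.~A. Burr, P. Erd\H{o}s, R.~L. Graham, and V.~T. S\'os,
Maximal antiramsey graphs and the strong chromatic number,
\emph{J. Graph Theory} \textbf{13} (1989), 263--282.

\bibitem{GMRS}
A. Gy\'arf\'as, R.~R. Martin, M. Ruszink\'o, and G.~N. S\'ark\"ozy,
Proper edge colorings of planar graphs with rainbow $C_4$-s,
\emph{J. Graph Theory} \textbf{107} (2024), 833--846.

\bibitem{GS}
A. Gy\'arf\'as and G.~N. S\'ark\"ozy,
``Less'' strong chromatic indices and the $(7,4)$-conjecture,
\emph{Studia Sci. Math. Hungar.} \textbf{60} (2023), 109--122.

\bibitem{Haxell}
P.~E. Haxell,
On the strong chromatic number,
\emph{Combin. Probab. Comput.} \textbf{13} (2004), 857--865.

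\bibitem{HKW}
X. Hu, J. Kong, and Y. Wang,
Degeneracy bounds, stability, and a sharp gap for $B$-colorings,
arXiv:2609.02845.

\bibitem{HKX}
X. Hu, J. Kong, and Y. Xue,
$B$-colorings of planar graphs with $2\Delta+4$ colors,
arXiv:2612.08750.

\bibitem{LL}
Y. Lin and W. Lin,
Proving a conjecture on the upper bound of semistrong chromatic indices of graphs,
arXiv:2310.12552.

\bibitem{LR}
C.~C. Lindner and C.~A. Rodger,
\emph{Design Theory}, 2nd ed., CRC Press, 2009.

\bibitem{LYS}
Z. Lu, Q. Ying, and H. Song,
$(2,\mathcal F)$-avoiding coloring and B-coloring under bipartite exclusions,
arXiv:2609.39716.

\bibitem{MRS}
R.~R. Martin, M. Ruszink\'o, and G.~N. S\'ark\"ozy,
Bounds for B-coloring planar and outerplanar graphs,
arXiv:2610.37497.

\bibitem{Men}
N.~S. Mendelsohn,
A natural generalization of Steiner triple systems,
in: \emph{Computers in Number Theory}, Academic Press, 1971, 323--338.

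\bibitem{MR}
M. Molloy and B. Reed,
\emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{Reed}
B. Reed,
$\omega$, $\Delta$, and $\chi$,
\emph{J. Graph Theory} \textbf{27} (1998), 177--212.

\end{thebibliography}

\end{document}
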